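# Deciding the Running Time of Context-Bounded Multithreaded Programs under Fair Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann, Majumdar, Thinniyam, and Zetzsche showed that one can decide whether a context-bounded recursive program with dynamic thread creation terminates under a fair scheduler. We ask how long it runs. Time is measured in rounds, as is usual for asynchronous systems: a round ends once every pending thread has had a turn. Our main result classifies the worst-case time of runs that never have more than $n$ pending threads. This time is $O(1)$, or $\Theta(\log n)$, or $n^{\Theta(1)}$, or infinite for all large $n$, and one can compute which case holds. In particular, termination in bounded time is decidable. The problem is Ackermann-complete.

The difficulty is that each round acts like a zero test, and the number of rounds is unbounded. We introduce vector addition systems with deadlines and reduce programs to them, losing only a constant factor in time. We then analyze these systems by a search for four kinds of linear witnesses. A successful search yields runs with many rounds. A failed search shows that all but a few rounds take place in a system of smaller dimension.

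## 1 Introduction

We study how long a multithreaded program can run under a fair scheduler. Our threads are recursive, share a finite memory, and can spawn further threads. Even reachability is undecidable for such programs, so we adopt the usual context bound: each thread is resumed after an interruption at most $K$ times [QR05, ABQ11]. Baumann, Majumdar, Thinniyam, and Zetzsche [BMTZ21] proved that fair termination is decidable under this restriction.

Fair termination promises that the program stops, but does not say when. Consider this variant of their opening example:

```
global flag := 0;
main()   { spawn setter; while (*) spawn poller; }
poller() { if flag = 0 then spawn poller; }
setter() { flag := 1; }
```

A fair scheduler may postpone `setter` for as long as it likes. So the number of steps is unbounded, even with a single poller. Yet the program is fast: if no thread waits longer than one unit of time, it is over after three units. Distributed computing captures this by counting *rounds*, which are stretches of a run in which every pending thread gets a turn [AFL83, DIM97].

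Let $T(n)$ be the largest number of rounds in a run that never has more than $n$ pending threads. We prove that $T$ is always

$$O(1),\qquad \Theta(\log n),\qquad n^{\Theta(1)},\qquad\text{or eventually }\infty,$$

and that the case is computable from the program. Thus no program takes time $\Theta(\log\log n)$, $\Theta(\log^2 n)$, or $\Theta(2^n)$. In the first case we compute an explicit bound. This turns the liveness property into a safety property with a known deadline. The classification also holds for the time needed to answer a request in a program that runs forever.

A decision procedure for fair termination does not answer these questions. It concerns a single infinite run, whereas we must consider finite runs with more and more rounds, and the program may terminate fairly all the same. Vector addition systems with states (VASS) cannot count rounds either. To certify one round, a VASS would have to test that no old thread is left, and repeated zero tests lead to undecidability.

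Our proof has two parts. First, we remove the stacks. We translate a program into a *VASS with deadlines*, in which every token must be served once per round. The translation lets a thread spawn its children early, but never more than $2K$ rounds early, so it preserves time up to a constant factor.

Second, we decompose the runs of this VASS into strongly connected pieces. In each piece we try to build long sequences of rounds from four kinds of motion: constant, linear, geometrically growing, and geometrically shrinking. If the first two kinds suffice, the piece has runs of polynomial time. If all four together suffice, it has runs of logarithmic time. Whenever the search gets stuck, linear programming gives a set of transitions that occur in only $O(\log n)$, respectively $O(1)$, rounds. We remove them and recurse.

The result has two limits. We do not determine the degree in the polynomial case. Also, the clock may advance past a blocked thread only if that thread has not started yet. A thread interrupted in the middle of its code must run in every round.

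**Related Work.** The closest work is [BMTZ21], which extends the case $K=0$ of Ganty and Majumdar [GM12]. Jančar [Jan90] decided weakly fair termination of Petri nets. These results are qualitative. From [BMTZ21] we take the model and the description of a thread by a linear set of spawns. Our Lemma 4.3 is a time-respecting form of their token shifting. Our hardness proof adapts the reduction of [GM12].

The asymptotic number of *steps* of a VASS is well studied [BCK+18, Ler18, Zul20, AK21]. That work starts from all configurations of a given size and assumes no fairness, so it assigns infinite complexity to the example above. We borrow its practice of sorting transitions by repeated linear programming. We also use the decomposition of Kosaraju [Kos82] and Lambert [Lam92], in the form given by Leroux and Schmitz [LS19]. The dimension of the cycle space, our termination measure, is due to [LS19].

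Worst-case asynchronous time has been used to compare Petri nets and processes [Vog95, CVJ02]. Bounded forms of liveness have been studied for finite systems [KPV09] and, by cutoffs, for some parameterized systems [JSZ20]. We know of no earlier procedure that decides bounded time for programs with thread creation and shared memory, even without recursion.

## 2 Dynamic Networks of Concurrent Pushdown Systems and Their Running Time

### 2.1 Preliminary Definitions

We write $|x|$ for the $\ell_1$-norm of a vector, and $\operatorname{supp}x$ for its set of nonzero coordinates. Constants hidden in $O(\cdot)$ depend only on the system under study.

**Circulations.** A *circulation* in a directed graph assigns nonnegative rationals to the edges so that inflow equals outflow at each node. If negative values are allowed, we call it *signed*. In a strongly connected graph, a circulation with positive integer entries is the vector of edge counts of a cycle, which may start at any node. The edge counts of a path violate the circulation equations by at most $2$ in total.

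**Theorem 2.1 (Hoffman [Hof52]).** *Let $\mathcal C\subseteq\mathbb Q^r$ be defined by finitely many homogeneous linear equations and inequalities. There is a computable constant $C$ such that every $z$ is within distance $C\cdot v(z)$ of $\mathcal C$, where $v(z)$ is the total amount by which $z$ violates the constraints.*

In particular, a linear form that vanishes on $\mathcal C$ has absolute value $O(v(z))$ at $z$.

### 2.2 Dynamic Networks of Concurrent Pushdown Systems

We use the model of [BMTZ21] and give threads identities. A *DCPS* $\mathcal A$ has a finite set $G$ of global states, a stack alphabet $\Gamma$, an initial state $g_0$, an initial symbol $\gamma_0$, and four kinds of rules.

- A *thread step* rewrites the global state and the top stack symbol of the active thread. It may spawn a thread whose stack is a single symbol.
- An *interruption* rewrites the global state and the top symbol, and suspends the active thread.
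- A *resumption* activates a waiting thread with a given top symbol and updates the global state.
- A *termination* removes an active thread with empty stack and updates the global state.

A *context* consists of a resumption, some thread steps, and an interruption or termination. A *run* is a sequence of contexts that starts in $g_0$ with one thread, whose stack is $\gamma_0$. The configurations before and after contexts are its *schedule points*.

We fix $K\in\mathbb N$ and consider only runs in which each thread has at most $K+1$ contexts. A thread is *finished* once it has terminated or has had $K+1$ contexts. It is *pending* if it exists and is not finished. It is *fresh* if it is pending and has had no context. The stack symbol of a fresh thread is its *kind*.

### 2.3 Rounds

To allow for blocking, the input includes a relation $W\subseteq G\times\Gamma$. A fresh thread of kind $\gamma$ is *excused* at a schedule point with global state $g$ if $(g,\gamma)\in W$.

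A *round* is a nonempty sequence of consecutive contexts with the following property. Every thread pending at its beginning has a context in it, or is excused at one of its schedule points, the two ends included. Any stretch of a run that contains a round is itself a round.

The *time* of a run is the largest number of pairwise disjoint rounds in it. Its *width* is the largest number of pending threads at a schedule point. We put

$$T_{\mathcal A}(n)=\sup\{\text{time of }\rho \mid \rho\text{ is a finite run of width at most }n\}.$$

Rounds are the quantitative form of fairness. For $W=\emptyset$, an infinite run has infinite time exactly if every pending thread eventually runs. This is the progress requirement to which [BMTZ21] reduces fairness. If $W$ lists the pairs that have no resumption rule, and interrupted threads can always be resumed, then infinite time is weak fairness.

### 2.4 Decision Problems and Main Results

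We distinguish four classes of functions $T$.

- **(I)** $T(n)=O(1)$.
- **(II)** $T(n)=\Theta(\log n)$.
- **(III)** $n^{\varepsilon}\le T(n)\le n^{c}$ for some $\varepsilon,c>0$ and all large $n$.
- **(IV)** $T(n)=\infty$ for all large $n$.

The *running time problem* is the following.

> **Given:** a DCPS $\mathcal A$, a bound $K$, and a relation $W$.
> **Question:** To which class does $T_{\mathcal A}$ belong?

**Theorem 2.2 (Classification).** *The function $T_{\mathcal A}$ always belongs to one of the four classes. The running time problem is solvable in Ackermannian time. In class I, an upper bound on $T_{\mathcal A}$ is computable.*

**Theorem 2.3 (Hardness).** *For every $K$, distinguishing class I from any one of the other classes is Ackermann-hard, even for $W=\emptyset$. Hence deciding whether $T_{\mathcal A}$ is bounded is Ackermann-complete.*

## 3 Warm-Up: Examples and Hardness

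In this section $W=\emptyset$ and no thread is ever interrupted, so the value of $K$ does not matter.

### All Four Classes Occur

The program of Section 1 is in class I. For the other classes, let `main` spawn any number of workers of one of the following forms.

```
(II)  worker()  { bit := 1 - bit; if bit = 1 then spawn worker; }

(III) worker()  { if lock = 0 then { lock := 1; spawn release; }
                  else spawn worker; }
      release() { lock := 0; }

(IV)  worker()  { spawn worker; }
```

In (II), every second context removes a worker. A round that starts with $m$ workers therefore leaves at most $\lceil m/2\rceil$, and the scheduler can leave at least $\lfloor m/2\rfloor$. The time is $\Theta(\log n)$.

In (III), each round after the first acquires or releases the lock. The scheduler can let just one worker through per round, so the time is $\Theta(n)$. In (IV), one worker runs forever.

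### Proof of Theorem 2.3

Take a VASS in which every transition changes one counter by $\pm1$. Whether it can go from $(q_{\rm in},\mathbf 0)$ to $(q_{\rm out},\mathbf 0)$ is Ackermann-hard [CO21, Ler21]. Let $\mathcal B$ be the example for class II, III, or IV.

The new program keeps the state of the VASS in its global state, and represents counter $i$ by the number of threads of kind $c_i$. Its initial thread enters $q_{\rm in}$ and spawns two threads, `step` and `guard`.

- In a state of the VASS, `step` can simulate an increment and respawn itself, and a thread $c_i$ can simulate a decrement of counter $i$.
- In $q_{\rm out}$, `guard` enters the initial state of $\mathcal B$ and spawns the initial thread of $\mathcal B$.
- In the states of $\mathcal B$, the threads of $\mathcal B$ behave as before, and `step` terminates without effect.
- In every other situation, the running thread enters a state `dead` and terminates. In `dead`, all threads terminate without spawning.

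The guard has run by the end of the second round. If the target is unreachable, the program is then dead or has a pending thread $c_i$. So it is dead after three rounds and over after four.

If the target is reachable, the program can continue with any run of $\mathcal B$. Conversely, all but $O(1)$ of its rounds are rounds of $\mathcal B$. So it has the class of $\mathcal B$. ∎

## 4 From Programs to Counters

### 4.1 VASS with Deadlines

A VASS of dimension $d$ has a finite set $Q$ of states, transitions $(q,a,q')$ with $a\in\mathbb Z^d$, and an initial configuration in $Q\times\mathbb N^d$. A transition adds its *effect* $a$ to the counters, which must stay nonnegative. It *decrements* counter $i$ by $\max(0,-a(i))$ and *increments* it by $\max(0,a(i))$. Runs start in the initial configuration.

In a *VASS with deadlines* (VASSD), some states, including the initial one, are *checkpoints*. In addition, each state *excuses* a set of counters. A *round* is a nonempty segment of a run that starts and ends at checkpoints and satisfies one of the following for every counter $i$:

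- some state of the segment excuses $i$; or
- the decrements of $i$ in the segment add up to at least the value of $i$ at its start.

Again, a segment between checkpoints that contains a round is a round. The width of a run is the largest norm of the counter vector at a checkpoint. Time and $T_{\mathcal V}$ are defined as before.

**Theorem 4.1.** *For every VASSD $\mathcal V$, the function $T_{\mathcal V}$ belongs to one of the four classes, and the class is computable in Ackermannian time. Moreover:*

- *in class I, an upper bound is computable;*
- *in class II, there are runs of time at least $k$ and length $2^{O(k)}$, for every $k$;*
- *in class III, there are runs of time at least $k$ and length $O(k^{2d+3})$, for every $k$;*
- *in class IV, some reachable configuration returns to itself by a round.*

We prove this in Section 5. The theorem also applies directly to finite-state threads that synchronize by rendez-vous, with no context bound.

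### 4.2 From DCPS to VASSD

**Idea.** The threads spawned by one thread are described by a base vector and some copies of period vectors. We represent the thread by one token, its *host*, and each copy of a period by a separate token, a *rider*. Riders may switch hosts, which real periods cannot do. We repair this afterwards by giving each rider to the oldest live host of the same type.

The *interface* of a finished thread lists its kind $\gamma$, its number $\ell\le K+1$ of contexts, and the global states $g_s,g'_s$ before and after its $s$-th context. Its *yield* is the tuple $(v_1,\dots,v_\ell)$, where $v_s\in\mathbb N^\Gamma$ counts the threads spawned in context $s$.

Fix an interface. The executions of a single thread with this interface are runs of a pushdown automaton that jumps from $g'_s$ to $g_{s+1}$ between contexts. By Parikh's theorem [Par66], their yields form a computable finite union of sets

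$$\Big\{\beta+\sum_{\pi\in P}m_\pi\,\pi\ \Big|\ m_\pi\in\mathbb N\Big\}$$

with $P$ finite and $0\notin P$. A *plan* $p$ is an interface together with one of these sets.

The VASSD $\mathcal V_{\mathcal A}$ has a counter $f_\gamma$ for each $\gamma\in\Gamma$. For each plan $p$ and each $1\le s<\ell$, it has a counter $h_{p,s}$ and counters $r_{p,\pi,s}$ for $\pi\in P$. Its checkpoints are the global states. Checkpoint $g$ excuses $f_\gamma$ if $(g,\gamma)\in W$, and nothing else is excused. The system starts in $g_0$ with a single token on $f_{\gamma_0}$.

For each plan $p$ and each $1\le s\le\ell$, there is a *gadget* $(p,s)$ with one new state.

1. A transition leads from $g_s$ to the new state. It decrements $f_\gamma$ if $s=1$, and $h_{p,s-1}$ otherwise.
2. For each $\pi\in P$, a loop adds $\pi_s$ to the $f$-counters. It decrements $r_{p,\pi,s-1}$ if $s>1$, and increments $r_{p,\pi,s}$ if $s<\ell$.
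3. A transition leads to $g'_s$. It adds $\beta_s$ to the $f$-counters, and increments $h_{p,s}$ if $s<\ell$.

The construction takes elementary time.

**Lemma 4.2.** $T_{\mathcal A}(n)\le T_{\mathcal V_{\mathcal A}}\big((K+2)n^2\big)+K$.

*Proof.* Cut a run of width at most $n$ into $k+K$ rounds. An interrupted thread is never excused. So each thread that starts in the first $k$ rounds is finished by the end of the run. Choose for it a plan $p$ and coefficients $m_\pi$ that give its yield.

We simulate the first $k$ rounds. For the $s$-th context of such a thread, traverse gadget $(p,s)$ and take the loop for $\pi$ exactly $m_\pi$ times. At each checkpoint, $f_\gamma$ counts the fresh threads of kind $\gamma$. The counter $h_{p,s}$ counts the threads of plan $p$ that have had $s$ contexts, and $r_{p,\pi,s}$ is the sum of their coefficients $m_\pi$. Hence each round is simulated by a round.

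A context spawns at most $n$ threads, since all of them are pending when it ends. So the coefficients of a thread sum to at most $(K+1)n$. The simulating run has width at most $n+(K+1)n^2$. ∎

**Lemma 4.3.** *Suppose a run of $\mathcal V_{\mathcal A}$ has width at most $n$ and consists of $k$ rounds, each of length at most $L$. Then $\mathcal A$ has a run of time at least $\lfloor k/(2K+1)\rfloor$ and width $n+O(L)$.*

*Proof.* Treat each counter as a queue of tokens, so that a decrement removes the oldest one. Then every token present at the start of a round is removed during the round, unless its counter is excused there.

A *host* of plan $p$ is born in each traversal of gadget $(p,1)$. Following its tokens through the counters $h_{p,s}$, we obtain its $s$-th *step*, a traversal of $(p,s)$. Hosts of one plan take each step in the order of their birth. Likewise, a *rider* with period $\pi$ is born in each use of the loop for $\pi$ in $(p,1)$. Its $s$-th step is a use of that loop in $(p,s)$. Since the $h$- and $r$-counters are never excused, we have:

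$$\text{a host or rider born in round } j\le k-K \text{ has taken all its steps by the end of round } j+K.\tag{1}$$

*Carriers.* Consider a rider of plan $p$ born in a traversal $\tau$. Its *carrier* is the oldest host of plan $p$ that has not taken its last step before $\tau$. The host born in $\tau$ is a candidate, so the carrier is born no later than $\tau$. By (1), it is born at most $K$ rounds before the round of $\tau$.

Suppose the rider takes its $s$-th step in a traversal $\tau'$. Then $\tau'$ is the $s$-th step of some candidate host. So the carrier takes its $s$-th step in $\tau'$ or earlier.

*The run.* For each host, choose an execution with its interface whose yield is $\beta$ plus the periods of all riders it carries. Replace every step of a host by the corresponding context of this execution.

A thread spawned on account of $\beta_s$ corresponds to an $f$-token created in the same traversal. A thread spawned on account of a rider corresponds to an $f$-token created by the rider's $s$-th step, if that step occurs. In this way each $f$-token stands for a separate thread, spawned no later than the token is created. When a host is born by removing an $f$-token, the thread for which this token stands performs the host's execution. We obtain a run of $\mathcal A$.

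*Time.* Suppose a thread is spawned in round $j\le k-2K$ on account of a rider. The carrier is born by round $j$, so the rider is born by round $j+K$. By (1), the token of the thread is created by round $j+2K$.

Now consider the rounds $j+1,\dots,j+2K+1$ and a thread pending at their beginning. If it is not fresh, it has an $h$-token and runs in round $j+1$. If it is fresh, its token is created before the last of these rounds. So it runs in one of them or is excused in the last. Hence any $2K+1$ consecutive rounds give a round of $\mathcal A$.

*Width.* A thread pending during round $j$ either has an $f$- or $h$-token, or is still waiting for a rider to create its token. Such a rider has not taken all its steps, and its carrier has been born. So the rider is born in one of the rounds $j-K,\dots,j+K$. There are at most $(2K+1)L$ such riders, and each accounts for $O(1)$ threads. ∎

*Proof of Theorem 2.2.* We show that $T_{\mathcal A}$ has the same class as $T_{\mathcal V_{\mathcal A}}$. Lemma 4.2 gives the upper bounds. For the lower bounds, apply Lemma 4.3 to the runs of Theorem 4.1. In classes II and III, both $n$ and $L$ are at most linear in the length of the run. In class IV, repeating the round from a configuration to itself makes $k$ arbitrarily large, while $n$ and $L$ stay fixed. ∎

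## 5 The Running Time of a VASSD

In this section we prove Theorem 4.1. Fix a VASSD $\mathcal V$ of dimension $d$.

### 5.1 Stages and Charts

A *graph over $\mathcal V$* is a finite directed multigraph whose nodes are labelled by states and whose edges are labelled by transitions between those states. Nodes and edges inherit the attributes of their labels. For such a graph $H$, let $\dim H$ be the dimension of the space spanned by the effects of its cycles.

A *stage* $(H,Z)$ consists of a graph $H$ over $\mathcal V$ and a set $Z$ of counters that no edge of $H$ changes. A *window* of the stage is a segment of a run of $\mathcal V$ that follows a path of $H$ and in which all counters of $Z$ are zero. Every run is a window of $(\mathcal V,\emptyset)$.

A *chart* $(D,I,E)$ consists of a strongly connected graph $D$ over $\mathcal V$, a set $I$ of counters, and a rational polyhedral cone $E\subseteq\mathbb Q_{\ge0}^I$. The cone contains a vector with all entries positive. Each node of $D$ records a value in $\mathbb N$ for every counter outside $I$, consistently with the effects of the edges.

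The next lemma says that, up to bounded error, $E$ describes the values with which a chart can be visited. Appendix A derives it from the classical decomposition of VASS runs.

**Lemma 5.1.** *Given a stage $(H,Z)$, one can compute a number $m$ and finitely many charts with the following properties.*

**(a)** *For each chart, $D$ maps to $H$ by a label-preserving homomorphism, and $I\cap Z=\emptyset$.*

**(b)** *Every window of $(H,Z)$ splits into at most $m$ pieces. Each piece is a single step or lies in a chart. The latter means that it follows a path of $D$, has the recorded values outside $I$, and stays within distance $m$ of $E$ on $I$.*

**(c)** *For each chart and node $v$ there are integers $c,C\ge1$ and vectors $b,e\in\mathbb Z^I$, with all entries of $e$ positive, such that the following holds. For every $w\in E\cap\mathbb N^I$ and every $N\ge C(1+|w|)$, a run of length $O(N(1+|w|))$ reaches the state of $v$, with the values recorded at $v$ outside $I$ and with $b+N(cw+e)$ on $I$.*

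In a chart, a counter is *urgent* if no node excuses it. It is *stuck* if it is urgent and no edge decrements it. A stuck counter must be zero at the start of every round that lies in the chart. A stuck counter outside $I$ has the same value at all nodes, since $D$ is strongly connected. We distinguish three sorts of charts.

- A chart is *void* if it has no edge, no checkpoint, or a stuck counter outside $I$ with a nonzero value. No round lies in a void chart.
- Otherwise, it is *blocked* if some $i\in I$ is stuck. We fix such an $i$. The *child* of the chart is the stage $(D',Z\cup\{i\})$, where $D'$ is $D$ without the edges that increment $i$.
- All other charts are *proper*.

In a blocked chart, counter $i$ never decreases, so it is zero until the start of the last round. Thus, of any disjoint rounds in one piece, all but the last lie in a single window of the child.

### 5.2 Chains and Moves

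Until Section 5.5, fix a proper chart. Let $U$ be the set of urgent counters in $I$. Each of them is decremented by some edge. For a vector $\chi$ of edge counts, let $\operatorname{inc}\chi$ and $\operatorname{dec}\chi$ be its total increments and decrements on $I$, and put $\operatorname{eff}\chi=\operatorname{inc}\chi-\operatorname{dec}\chi$.

Let $S\subseteq I$ and let $F$ be a set of edges. A *$k$-chain with support $(S,F)$* consists of vectors $x_0,\dots,x_k\in\mathbb N^I$ and integer circulations $\psi_0,\dots,\psi_{k-1}$ such that:

- $x_0\in E$ and $x_{t+1}=x_t+\operatorname{eff}\psi_t$;
- $\operatorname{dec}\psi_t\ge x_t$ on $U$;
- $\operatorname{supp}\psi_t=F$ for all $t$;
- $\operatorname{supp}x_0\subseteq S$, and $\operatorname{supp}x_t=S$ for $t\ge1$.

Its *size* is one plus the largest norm of these vectors. The pair $(S,F)$ is *sustainable* if it supports a $k$-chain for every $k$. The pair $(\emptyset,\emptyset)$ is sustainable with size $1$.

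For a sustainable pair we use the notation

$$R=I\setminus S,\qquad J=\{\text{edges not in }F\},\qquad U_F=\{i\in U\mid\text{no edge of }F\text{ decrements }i\}.$$

Looking at $x_1,x_2,\psi_1$ in a chain, we see that $U_F\subseteq R$, and that some circulation with support $F$ has effect zero on $R$.

A chain is *strict* if $\operatorname{dec}\psi_t\ge x_t+1$ on $U\setminus U_F$. From a $2k$-chain we obtain the strict $k$-chain $(x_{2t},\ \psi_{2t}+\psi_{2t+1})$.

We enlarge sustainable pairs by four kinds of *moves*. Their witnesses are a vector $w\in E$, a circulation $\chi$, or both.

| Move | Conditions | Added to $S$ | Added to $F$ |
|---|---|---|---|
| constant | $w=0$ on $U_F$, and $w\neq0$ on $R$ | $\operatorname{supp}w$ | nothing |
| linear | $\operatorname{eff}\chi=0$ on $R$, and $\chi\ne0$ on $J$ | nothing | $\operatorname{supp}\chi$ |
| up | $\operatorname{eff}\chi\ge0$ on $R$, and $\chi\ne0$ on $J$; if $i\in U_F$ and $\operatorname{eff}\chi(i)>0$, then $\operatorname{dec}\chi(i)>0$ | $R\cap\operatorname{supp}\operatorname{eff}\chi$ | $\operatorname{supp}\chi$ |
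| down | $w+\operatorname{eff}\chi=0$ on $R$, and $\chi\ne0$ on $J$; if $i\in U_F$ and $w(i)>0$, then $\operatorname{inc}\chi(i)>0$ | $\operatorname{supp}w$ | $\operatorname{supp}\chi$ |

Here "$\neq 0$ on a set" means that some entry in the set is nonzero. Whether a move is available is decidable by trying all supports and solving linear programs.

**Lemma 5.2.** *Moves preserve sustainability. Suppose the old pair supports $k$-chains of size at most $s(k)$. Then the new pair supports $k$-chains of size $O(s(2k))$ after a constant move, $O(k\cdot s(2k))$ after a linear move, and $2^{O(k)}s(2k)$ after an up or down move.*

*Proof.* Scale the witnesses to integers, and read a missing witness as $0$. Put $B=2+|w|+|\operatorname{eff}\chi|$. Define vectors $y_t$ and circulations $\chi_t$ as follows.

- Constant: $y_t=w$ and $\chi_t=0$.
- Linear: $y_t=t\operatorname{eff}\chi$ and $\chi_t=\chi$.
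- Up: $y_t=\frac{B^t-1}{B-1}\operatorname{eff}\chi$ and $\chi_t=B^t\chi$.
- Down: $y_t=B^kw+(B^k-B^{k-t})\operatorname{eff}\chi$ and $\chi_t=(B-1)B^{k-t-1}\chi$. On $R$, this gives $y_t=B^{k-t}w$.

In each case $y_0\in E$ and $y_{t+1}=y_t+\operatorname{eff}\chi_t$. On $R$, the vectors $y_t$ are nonnegative. Their support there consists of the counters added to $S$, except that it may be smaller for $t=0$.

We claim that $\operatorname{dec}\chi_t\ge y_t$ on $U_F$. Let $i\in U_F$ with $y_t(i)>0$. This happens only for up and down moves. For an up move, $\operatorname{dec}\chi_t(i)\ge B^t\ge y_t(i)$. For a down move, $\operatorname{dec}\chi(i)=w(i)+\operatorname{inc}\chi(i)\ge w(i)+1$, and $(B-1)(w(i)+1)\ge B\,w(i)$.

Now take a strict $k$-chain $(x_t,\psi_t)$ for the old pair, and let $M=1+\max_t|y_t|$. Consider

$$(Mx_t+y_t,\ M\psi_t+\chi_t).$$

The first component lies in $E$ for $t=0$, and is positive on $S$ for $t\ge1$. The condition on decrements holds on $U\setminus U_F$ by strictness. It holds on $U_F$ by the claim, because $x_t$ vanishes there. So this is a chain for the new pair, and it has the stated size. ∎

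We search in two phases, starting from $(\emptyset,\emptyset)$. Each move enlarges the pair, so both phases terminate.

**Phase 1.** Apply constant and linear moves until none is available. For linear moves, use a witness of maximal support. If $J$ becomes empty, the chart is *polynomial* and the search ends.

**Phase 2.** Otherwise, continue with all four kinds of moves until none is available. If $J$ becomes empty, the chart is *logarithmic*. If not, it is *bounded*.

If a phase ends with $J=\emptyset$, then $U_F=\emptyset$. Since $E$ contains a positive vector and no constant move is available, we then also have $S=I$.

Witnesses of linear moves for a given $S$ are closed under addition. So in Phase 1, the set $S$ grows between any two linear moves, and there are at most $d+1$ of them. By Lemma 5.2, the final pair supports $k$-chains of size $O(k^{d+1})$ in a polynomial chart, and of size $2^{O(k)}$ in a logarithmic chart.

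### 5.3 From Moves to Many Rounds

**Lemma 5.3.** *If there is a polynomial chart, then $\mathcal V$ has runs of time at least $k$ and length $O(k^{2d+3})$, for every $k$. If there is a logarithmic chart, it has such runs of length $2^{O(k)}$.*

*Proof.* Take a strict $k$-chain $(x_t,\psi_t)$ of size $s$ in which $F$ contains all edges. We construct a run of time at least $k$ and length $O(ks^2)$.

Choose a checkpoint $v$ of $D$, with $c,b,e$ as in Lemma 5.1(c). Put

$$\lambda=|e|+1,\qquad \hat x_t=c\lambda x_t+e,\qquad \hat\psi_t=c\lambda\psi_t.$$

Every entry of $\hat x_t$ is at least $1$. By strictness, $\operatorname{dec}\hat\psi_t\ge\hat x_t+1$ on $U$. Let $\theta_t$ be a cycle at $v$ with edge counts $\hat\psi_t$. Let $N$ be a sufficiently large constant multiple of $s$.

Apply Lemma 5.1(c) with $w=\lambda x_0$ to reach $b+N\hat x_0$. Continue with

$$\theta_0^N\,\theta_1^N\cdots\theta_{k-1}^N.$$

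Between copies of $\theta_t$, the vector on $I$ lies on the segment from $b+N\hat x_t$ to $b+N\hat x_{t+1}$. So its entries are at least $N-|b|$. Inside a copy they change by $O(s)$. The counters outside $I$ take the recorded values. Hence we have a run, and its length is $O(kNs)=O(ks^2)$.

Each block $\theta_t^N$ is a round. It visits every node, so it excuses all counters that are not urgent. It decrements each $i\in U$ by at least $N(\hat x_t(i)+1)\ge b(i)+N\hat x_t(i)$. An urgent counter outside $I$ is either stuck and zero, or has bounded value and is decremented at least $N$ times. ∎

### 5.4 From a Lack of Moves to Few Rounds

Now suppose the chart is not polynomial. If it is logarithmic, let $(S,F)$ be the pair at the end of Phase 1. If it is bounded, let $(S,F)$ be the pair at the end of Phase 2. In both cases $J\ne\emptyset$, and no constant or linear move is available. The *child* of the chart is the stage $(D_F,Z)$, where $D_F$ is $D$ with only the edges of $F$.

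**Lemma 5.4.** $\dim D_F<\dim D$.

*Proof.* Suppose the dimensions are equal, and take a circulation $\chi$ that is positive on all edges. Then some signed circulation $\chi'$ supported in $F$ has the same effect. Let $\psi$ be a circulation with support $F$ and effect zero on $R$. For large $M$, the circulation $\chi-\chi'+M\psi$ witnesses a linear move, a contradiction. ∎

Call a round in the chart *busy* if it uses an edge of $J$, and *quiet* otherwise. A sequence of consecutive quiet rounds is a window of the child.

**Lemma 5.5.** *Consider consecutive rounds that lie in the chart and belong to a run of width at most $n$. The quiet ones form $O(1)$ intervals. The number of busy ones is $O(\log n)$, and it is $O(1)$ if the chart is bounded.*

**Idea.** Without a constant move, the counters of $R$ hold little more than must be served in the next round. Without a linear move, the edges of $J$ can be used only in proportion to what these counters hold before or afterwards. So the use of $J$ can only shrink geometrically and then grow geometrically. Without up and down moves, it cannot do even that.

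*Proof.* Number the rounds $0,\dots,k-1$. We use the following notation.

- $x_t$ is the vector on $I$ at the start of round $t$, and $x_k$ is the final vector.
- $a_t$ is the norm of $x_t$ restricted to $R$.
- $\varphi_{s,t}$ is the vector of edge counts of the rounds $s,\dots,t-1$.
- $\delta_t$ is the number of uses of edges of $J$ in round $t$, and $\delta(s,t)=\delta_s+\dots+\delta_{t-1}$.

Write $X\lesssim Y$ if $X\le C(1+Y)$ for a constant $C$ that depends only on the chart. Each $x_t$ is within bounded distance of $E$, and each $\varphi_{s,t}$ is a circulation up to bounded error.

*No constant move.* Every $w\in E$ that vanishes on $U_F$ vanishes on $R$. By Theorem 2.1, $a_t\lesssim\sum_{i\in U_F}x_t(i)$. Round $t$ decrements each $i\in U_F$ by at least $x_t(i)$, and only edges of $J$ can do so. Hence

$$a_t\lesssim\delta_t\qquad(t<k).\tag{2}$$

*No linear move.* Every circulation with effect zero on $R$ vanishes on $J$. Applying Theorem 2.1 to $\varphi_{s,t}$, whose effect is $x_t-x_s$, gives

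$$\delta(s,t)\lesssim a_s+a_t\qquad(s\le t\le k).\tag{3}$$

Together, (2) and (3) give a constant $C$ with $\delta(s,t)\le C(1+\delta_s+\delta_t)$ for $s\le t<k$. Take for $s$ and $t$ the first and the last quiet round. At most $C$ busy rounds lie between them, so the quiet rounds form at most $C+1$ intervals.

Next, fix $j\ge0$ and suppose that $\nu\ge1$ rounds satisfy $2^j\le\delta_t<2^{j+1}$. Applying the same inequality to the first and last of them gives

$$(\nu-1)2^j\le C(1+2^{j+2}).$$

So $\nu\le 5C+1$. By (3), every $\delta_t$ is $O(n)$, so only $O(\log n)$ values of $j$ occur. Hence there are $O(\log n)$ busy rounds.

From now on let the chart be bounded, so that no up or down move is available. We may assume $k>2d$. Fix $t$ with $d\le t<k-d$.

*No up move.* We show that

$$\delta(t,k-d)\lesssim a_t.\tag{4}$$

We grow a set $Y\subseteq U_F$, initially empty. Writing $j=|Y|$, we maintain that $x_u(i)\lesssim a_t$ for all $i\in Y$ and $t\le u\le k-j$. Let $\mathcal C_Y$ be the cone of circulations whose effect is nonnegative on $R$ and zero on $Y$. The vector $\varphi_{t,k-j}$ violates the constraints of $\mathcal C_Y$ by $\lesssim a_t$.

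Take $\chi\in\mathcal C_Y$ of maximal support. If $\chi$ vanishes on $J$, then so does all of $\mathcal C_Y$, and Theorem 2.1 gives (4). Otherwise, since $\chi$ is not an up move, there is $i\in U_F$ with $\operatorname{eff}\chi(i)>0$ and $\operatorname{dec}\chi(i)=0$. Note that $i\notin Y$.

By maximality, no element of $\mathcal C_Y$ decrements $i$. So Theorem 2.1 gives $\operatorname{dec}\varphi_{t,k-j}(i)\lesssim a_t$. Round $u$ decrements $i$ by at least $x_u(i)$. Therefore $x_u(i)\lesssim a_t$ for $t\le u\le k-j-1$, and we can add $i$ to $Y$. This happens at most $d$ times, which proves (4).

*No down move.* We show that

$$\delta(d,t)\lesssim a_t.\tag{5}$$

Again we grow a set $Y\subseteq U_F$ with $j=|Y|$. This time we maintain that $x_u(i)\lesssim a_t$ for all $i\in Y$ and $j\le u\le t$. Let $\mathcal C'_Y$ be the cone of pairs $(w,\chi)$ where $w\in E$, $\chi$ is a circulation, $w+\operatorname{eff}\chi=0$ on $R$, and $w=0$ on $Y$. The pair $(x_j,\varphi_{j,t})$ violates these constraints by $\lesssim a_t$.

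Take $(w,\chi)\in\mathcal C'_Y$ of maximal support. If $\chi$ vanishes on $J$, then Theorem 2.1 gives (5). Otherwise, since $(w,\chi)$ is not a down move, there is $i\in U_F\setminus Y$ with $w(i)>0$ and $\operatorname{inc}\chi(i)=0$. As before, $\operatorname{inc}\varphi_{j,t}(i)\lesssim a_t$.

A round removes from counter $i$ at least its starting value. So its value at the end of the round is at most the sum of its increments in that round. Therefore $x_u(i)\lesssim a_t$ for $j+1\le u\le t$, and we can add $i$ to $Y$. This proves (5).

*Conclusion.* Put $X=\delta(d,k-d)$. By (2), (4), and (5), there is a constant $C'$ with

$$X\le C'(1+\delta_t)\qquad(d\le t<k-d).$$

If $X\le2C'$, there are at most $2C'+2d$ busy rounds. Otherwise $\delta_t\ge X/(2C')$ for all these $t$, and summing over them gives $k-2d\le2C'$. ∎

### 5.5 Proof of Theorem 4.1

We build a tree of stages with root $(\mathcal V,\emptyset)$. At each stage, we compute the charts of Lemma 5.1 and search the proper ones. We attach the children of the blocked, logarithmic, and bounded charts.

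By Lemmas 5.1(a) and 5.4, the number $\dim H+d-|Z|$ decreases from a stage to each child. So the tree has depth at most $2d$.

**No chart in the tree is polynomial.** For a stage $\sigma$, let $T_\sigma(n)$ be the supremum of the number of disjoint rounds in a window of $\sigma$, taken over runs of width at most $n$. Split a window as in Lemma 5.1(b). All but $O(1)$ of its rounds lie inside pieces that lie in charts. By enlarging the rounds within each piece, we can make them consecutive.

The remarks on void and blocked charts, together with Lemma 5.5, now give

$$T_\sigma(n)\le O(\log n)+O(1)\cdot\max_{\sigma'\text{ child of }\sigma}T_{\sigma'}(n).$$

If no chart of $\sigma$ is logarithmic, the first summand is $O(1)$. Since the tree is finite, $T_{\mathcal V}(n)=O(\log n)$.

If no chart in the tree is logarithmic, we obtain $T_{\mathcal V}(n)=O(1)$, which is class I. All constants in the argument are computable, so we get an explicit bound. If some chart is logarithmic, Lemma 5.3 gives $T_{\mathcal V}(n)=\Omega(\log n)$, because the width of a run is at most linear in its length. This is class II.

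**Some chart is polynomial.** Lemma 5.3 gives $T_{\mathcal V}(n)=\Omega(n^{1/(2d+3)})$. If some reachable configuration returns to itself by a round, we are in class IV. Otherwise, disjoint rounds of a run start in distinct configurations. Then $T_{\mathcal V}(n)\le|Q|(n+1)^d$, which is class III.

These two alternatives are told apart by one VASS reachability query:

1. Run $\mathcal V$ on three copies of its counters. At some checkpoint, stop updating the second and third copy.
2. Continue for at least one step. Each unit now removed from a counter may also be removed from its second copy. The second copy may also be lowered freely at a state that excuses the counter.
3. On returning to the same checkpoint, decrement the first and third copies together, and ask whether all counters can reach zero.

**Complexity.** Each level of the tree applies the decomposition of [LS19] in dimension $d$, at a cost on level $d+O(1)$ of the fast-growing hierarchy. The remaining work on a level is elementary in the size of the result. Composing $2d+1$ such functions stays on level $d+O(1)$. The final query is solvable in Ackermannian time [LS19], and hence so is the whole problem. ∎

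## 6 Conclusion

The worst-case time of a context-bounded program, as a function of its number of pending threads, is constant, logarithmic, polynomial, or infinite. The class is computable, at the same Ackermannian cost as reachability in VASS.

The result extends to response times. Let $G'\subseteq G$ be the set of global states in which some request is outstanding. Count only the rounds inside one stretch of a run whose schedule points all have their state in $G'$. The same four classes arise, and the class is again computable.

To see this, let $H$ be the part of $\mathcal V_{\mathcal A}$ that consists of the checkpoints in $G'$ and the gadgets between them. Start the tree of Section 5.5 at $(H,\emptyset)$, and confine the round in the final query to $H$. Lemma 4.2 applies to such stretches with the same proof. In Lemma 4.3, absorb the part of the run before the stretch into the first round, at the loss of one round. In particular, one can decide whether every request is answered within a bounded number of rounds.

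We leave three questions open. Is the degree in class III computable? Which growth rates arise if interrupted threads may be excused as well? And what is the classification in terms of the size of an input, when the width is not restricted?

## A Proof of Lemma 5.1

### The Decomposition Theorem

A *KLM sequence* for a VASS has the form

$$(x_0D_0y_0)\ a_1\ (x_1D_1y_1)\ \cdots\ a_r\ (x_rD_ry_r).$$

Each $D_j$ is a strongly connected graph over the VASS, with an input node and an output node. Each $a_j$ is a transition that links $D_{j-1}$ to $D_j$. The vectors $x_j,y_j$ lie in $(\mathbb N\cup\{\omega\})^d$. A run *conforms* to the sequence if it crosses the graphs in this order along the links, and agrees with the finite entries of $x_j$ and $y_j$ when it enters and leaves $D_j$.

The *characteristic system* has nonnegative unknowns $m_j,n_j$ for the entry and exit values, and $\varphi_j$ for the edge counts. It requires that:

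- $m_j$ and $n_j$ agree with the finite entries of $x_j$ and $y_j$;
- $\varphi_j$ is a unit flow from the input node to the output node;
- $n_j$ is $m_j$ plus the effect of $\varphi_j$;
- $m_j$ is $n_{j-1}$ plus the effect of $a_j$.

Its *homogeneous* version replaces all constant terms by zero.

**Theorem A.1 ([Kos82, Lam92]; in this form, the normal sequences of [LS19]).** *Given a VASS, a target state, and $y\in(\mathbb N\cup\{\omega\})^d$, one can compute finitely many KLM sequences with the following properties. A run ends in the target state and agrees there with the finite entries of $y$ if and only if it conforms to one of them. In each sequence, $x_0$ is the initial vector, $y_r$ agrees with the finite entries of $y$, and:*

**(N1)** *The characteristic system has an integer solution. The homogeneous system has an integer solution that is positive on all edges and all $\omega$-entries.*

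**(N2)** *Each $D_j$ comes with a set $I_j$ that contains the $\omega$-entries of $x_j$ and $y_j$. Its nodes record values in $\mathbb N$ for the counters outside $I_j$, consistently with the edges and with $x_j,y_j$.*

**(N3)** *There is a cycle $u_j$ at the input node that can be fired from $x_j$ and strictly increases every counter of $I_j$ that is finite in $x_j$. There is a cycle $v_j$ at the output node that can be fired backwards from $y_j$ and then strictly increases every counter of $I_j$ that is finite in $y_j$.*

*The running time is bounded on level $d+O(1)$ of the fast-growing hierarchy.*

In the terminology of [LS19], $I_j$ consists of the counters that are $\omega$ in $x_j$ or are not fixed by $D_j$.

### The Charts

Form a VASS from the disjoint union of $\mathcal V$ and $H$. Add a transition with effect zero from each state of $\mathcal V$ to each node of $H$ with that label. Its runs project to runs of $\mathcal V$. Apply Theorem A.1 with each node of $H$ as the target state, and with $y$ equal to $0$ on $Z$ and $\omega$ elsewhere. Each resulting graph $D_j$ lies wholly over the $\mathcal V$-part or wholly over the $H$-part.

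Fix a sequence and a graph $D_j$ over the $H$-part. Let $\mathcal C$ be the cone of nonnegative rational solutions

$$(m_0,\varphi_0,n_0,\dots,m_j,\varphi_j,n_j)$$

of the homogeneous system for the sequence up to $D_j$, where we drop the constraints that $y_j$ puts on $I_j$. Let $E$ be the projection of $\mathcal C$ to the entries of $n_j$ in $I_j$. The chart is $(D_j,I_j,E)$.

We construct a positive element of $E$. Take the homogeneous solution of (N1), and multiply its components up to $m_j$ by a large integer $\mu$. Let $\varphi_j$ count a fixed cycle through all edges of $D_j$, together with $\lambda$ copies of $u_j$. For $\lambda$ large, the resulting $n_j$ is positive on the counters of $I_j$ that are finite in $x_j$. For $\mu$ still larger, it is positive on the others.

This gives an integer point $z^*\in\mathcal C$ that is positive on all edges, on all $\omega$-entries up to $x_j$, and on the entries of $n_j$ in $I_j$.

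**Property (a).** From $D_j$ on, no transition changes a counter in $Z$, and these counters end at zero. By (N1), they are not $\omega$ in $x_j$. The cycle $u_j$ does not increase them, so by (N3) they are not in $I_j$.

**Property (b).** A window, preceded by the run that leads to it, conforms to one of the sequences. This splits it into boundedly many links and paths in graphs $D_j$. Consider a configuration on such a path. The values and edge counts of the run up to that point satisfy the constraints of $\mathcal C$ up to bounded error. By Theorem 2.1, the configuration is within a computable distance of $E$ on $I_j$.

**Property (c).** We follow the classical pumping argument and keep track of lengths. For a path $u$, let $\|u\|$ be the sum of the norms of the effects of its edges. After scaling $z^*$, we may assume the following.

- For $i<j$, the counts $\varphi_i$ exceed those of $u_i$ and $v_i$ together on every edge. The counts $\varphi_j$ exceed those of $u_j$ on every edge.
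- We have $m_i>\|u_i\|$ on the $\omega$-entries of $x_i$ for $i\le j$, and $n_i>\|v_i\|$ on the $\omega$-entries of $y_i$ for $i<j$.

Let $e$ be the projection of $z^*$ to $E$. The cone $\mathcal C$ has finitely many integer generators. By Carathéodory's theorem and Cramer's rule, there is a constant $c\ge1$ such that for each integer $w\in E$, some integer point of $\mathcal C$ of norm $O(|w|)$ projects to $cw$. Add $z^*$ to that point and write the sum as $(m_i,\varphi_i,n_i)_{i\le j}$. It satisfies the inequalities above and projects to $cw+e$.

By (N1), the characteristic system has an integer solution $(\bar m_i,\bar\varphi_i,\bar n_i)_i$ that is positive on all edges. So $\bar\varphi_i$ counts a path $\sigma_i$ from the input to the output node of $D_i$. For $i<j$, let $\theta_i$ be a cycle at the input node whose edge counts are $\varphi_i$ minus those of $u_i$ and $v_i$. Let $\theta_j$ be such a cycle for $\varphi_j$ minus the counts of $u_j$.

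Cross each $D_i$ with $i<j$ by

$$u_i^N\,\theta_i^N\,\sigma_i\,v_i^N.$$

This leads from $\bar m_i+Nm_i$ to $\bar n_i+Nn_i$, and the links fit together. In $D_j$, take $u_j^N\theta_j^N$ and then a fixed path to the prescribed node $v$. On $I_j$, the final vector is $b+N(cw+e)$, where $b$ depends neither on $w$ nor on $N$. The total length is $O(N(1+|w|))$.

It remains to check that no counter becomes negative. Outside $I_i$, this follows from (N2). On $I_i$, the block $u_i^N$ can be fired by (N3) and the bound on $m_i$, and it leaves every counter at least $N$. Symmetrically, $v_i^N$ can be fired, and every counter of $I_i$ is at least $N$ before it.

Thus both ends of $\theta_i^N$ have all entries at least $N-O(1)$. For $i=j$, this holds at the far end because $e$ is positive. Between copies of $\theta_i$, the vector moves along a line segment. Inside a copy, it changes by $O(1+|w|)$. Along $\sigma_i$ and the final path, it changes by $O(1)$. So all counters stay nonnegative when $N\ge C(1+|w|)$ for a sufficiently large constant $C$. ∎
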